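\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\tr}{^\mathsf{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hb}{\widehat{b}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\trace}{tr}

\title{A deterministic characterization of the martingale property\\ for stochastic differential equations}
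\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note considers a stochastic exponential $Z$ driven by a stochastic differential equation with Borel, possibly path-dependent coefficients. The equation may be degenerate, may explode, and may have many solutions. We show that $Z$ is a (uniformly integrable) martingale under every solution if and only if a generalized Lyapunov function vanishes at the initial point. More precisely, the largest loss of mass of $Z$ equals the smallest initial value of such a function. For continuous Markovian coefficients without explosion, one smooth function suffices. In that case Khasminskii's test is therefore necessary as well as sufficient, without ellipticity or uniqueness.
\end{abstract}

\section{Introduction}

Can the martingale property of a stochastic exponential be decided from the coefficients of the equation that drives it? Theorem~3.3 in Ruf \cite{Ruf} characterizes this property for measurable, path-dependent coefficients, but in terms of a probability measure that must first be constructed from the solution. This note gives, for the same class of coefficients, a necessary and sufficient condition in which no stochastic process appears.

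For an informal description, take a Markovian equation and the associated exponential,
\[
\dd X_t=b(t,X_t)\,\dd t+\sigma(t,X_t)\,\dd W_t,\qquad \dd Z_t=Z_t\,\mu(t,X_t)\tr\sigma(t,X_t)\,\dd W_t,
\]
with $X_0=x_0$ and $Z_0=1$. Write $a=\sigma\sigma\tr$, $\hb=b+a\mu$, $c=\mu\tr a\mu$, and $A=\int_0^\cdot c(t,X_t)\,\dd t$. Ruf associates to each solution $\P$ a particular solution $\Q$ of the equation with drift $\hb$. He shows that $Z$ is a uniformly integrable $\P$--martingale exactly when $\Q(A_\infty<\infty)=1$. Now consider the operator
\[
G=\partial_t+\hL+c\,\partial_k,\qquad \hL=\hb\cdot\nabla_x+\tfrac12\trace(a\nabla_x^2),
\]
where the variable $k$ stands for the value of $A$. Theorem~\ref{T:main} below states that
\[
\sup_{\P}\big(1-\E^\P[Z_\infty]\big)=\sup_{\Q}\Q(A_\infty=\infty)=\min_V V(0,x_0,0).
\]
Here $\P$ and $\Q$ run through all solutions with drift $b$ and $\hb$, respectively. The minimum is over the functions $V\ge0$ that satisfy $GV\le0$ and equal one at $k=\infty$, both in the sense of pointwise limits of smooth functions. The same number is the largest mass that a solution of a stopped Fokker--Planck equation can lose. Hence both the martingale property and its failure always have an analytic certificate.

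If $a$ and $\hb$ are continuous, $c$ is locally bounded, and $X$ does not explode, then neither the limits nor the variable $k$ are needed (Theorem~\ref{T:smooth}). For time-homogeneous coefficients, Corollary~\ref{C:Khas} then says that $Z$ is a martingale under every solution, from every starting point, if and only if
\[
\hL V\le V\quad\text{for some smooth $V\ge0$ with compact sublevel sets.}
\]
The examples in Section~\ref{S:ex} show why the general condition has to be more involved than this one.

\subsection*{Related literature}

Probabilistic conditions of the kind in \cite{Ruf} also appear in \cite{CFY}, and \cite{CG} extends them to semimartingales with jumps. Exact deterministic conditions are known under structural assumptions. The one-dimensional homogeneous case is settled in \cite{MU}, and radial diffusions are treated in \cite{CG}. In \cite{Criens21} a time change reduces uniform integrability to an explosion problem. Most recently, \cite{BX} obtains explicit exact conditions for several classes of multidimensional diffusions. Its basic setting is a homogeneous, well-posed, non-explosive equation with continuous and positive definite $a$, to which hypotheses at the boundary are added. Sufficient conditions of Lyapunov type are given in \cite{Criens18} and \cite{DP}, and \cite{FK} describes the expectation of a strict local martingale as a minimal supersolution in a Markovian market model. We know of no earlier deterministic characterization that dispenses with regularity, ellipticity, uniqueness, and non-explosion.

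Converses to Khasminskii's test \cite[Theorem~10.2.1]{SV} are known for ordinary differential equations \cite{AS}, on Riemannian manifolds \cite{MV}, and for pure jump processes \cite{Spieksma,Zhang}; see also \cite{Xue} for smooth barrier functions in finite-horizon safety problems.

Our proofs use several existing ideas. The duality between occupation measures and smooth test functions is classical for continuous data \cite{FV,CS}, and occupation measures are lifted to processes by the superposition principle \cite{Trevisan,Qiao}. Closing the graph of a generator under pointwise limits gives a well-known sufficient condition for non-explosion \cite[Theorem~4.3.8]{EK}. Closures under lower limits also occur in pathwise superhedging \cite{VS,BKN}. The main new step is Lemma~\ref{L:minimax}, which shows that such a closure leaves no duality gap for Borel data. Its proof adapts the usual proof of Choquet's capacitability theorem.

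\section{Setup}

We first introduce the solutions and the local martingale $Z$, and then the two analytic objects that appear in the characterization.

\subsection{Solutions up to a stopping time}

Fix $d\in\N$, an open set $E\subset\R^d$, a point $x_0\in E$, and a smooth function $\ell:E\to[0,\infty)$ with compact sublevel sets. Let $\Lambda$ be the Polish space of pairs $(t,\mathrm x)$, where $t\ge0$ and $\mathrm x\in C([0,\infty),E)$ is constant after time $t$. Fix Borel functions $b,\mu:\Lambda\to\R^d$ and $a:\Lambda\to\R^{d\times d}$, with $a$ symmetric and nonnegative definite.\footnote{The functionals in \cite{Ruf} are progressively measurable for the right-continuous filtration. Along each path, such a functional agrees for almost every $t$ with a Borel function on $\Lambda$: take its approximate left limit in $t$ where this exists, and zero elsewhere.} We write $a(t,X)$ for $a(t,X_{\cdot\wedge t})$, and so on. Set
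\[
\hb:=b+a\mu,\qquad c:=\mu\tr a\mu,\qquad \kappa:=1+\trace a+|b|+c.
\]
Since $|a\mu|^2\le c\trace a$, we have $|\hb|\le\kappa$.

\begin{definition}[Solution]\label{D:sol}
Let $\beta\in\{b,\hb\}$. A \emph{$\beta$--solution} consists of a probability space with a right-continuous filtration, a nondecreasing sequence $(\rho_n)_{n\in\N}$ of finite stopping times, and a process $X$ on $\bigcup_n[0,\rho_n]$, subject to the following conditions for each $n$. The stopped process $X^{\rho_n}$ is continuous, adapted, $E$--valued, and starts at $x_0$; the integral $\int_0^{\rho_n}\kappa(t,X)\,\dd t$ is finite; and
\[
X^{\rho_n}-\int_0^{\cdot\wedge\rho_n}\beta(t,X)\,\dd t
\]
is a local martingale with quadratic covariation $\int_0^{\cdot\wedge\rho_n}a(t,X)\,\dd t$.
\end{definition}

We refer to a solution by its probability measure and put $\theta:=\lim_n\rho_n$. Decreasing the $\rho_n$ without changing $\bigcup_n[0,\rho_n]$, we may always arrange that
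\begin{equation}\label{E:norm}
\int_0^{\rho_n}\kappa(t,X)\,\dd t\le n\qquad\text{and}\qquad \sup_{t\le\rho_n}\ell(X_t)\le\ell(x_0)+n .
\end{equation}
A solution to the generalized local martingale problem of \cite{Ruf} is a $b$--solution, with $\rho_n$ the stopping time called $\theta_n$ there.

\subsection{The local martingale and its loss of mass}

Given a solution, set $A_t:=\int_0^{t\wedge\theta}c(s,X)\,\dd s$ for $t\in[0,\infty]$, and $\tau_n:=\inf\{t\ge0\mid A_t>n\}$. Then $\{\tau_n<\infty\}=\{A_\infty>n\}$, and on this event $\tau_n<\theta$ and $A_{\tau_n}=n$. For a $b$--solution $\P$, define
\[
Z_t:=\exp\left(\int_0^t\mu(s,X)\tr\big(\dd X_s-b(s,X)\,\dd s\big)-\frac12A_t\right)
\]
on $\bigcup_n[0,\rho_n]$, and $Z_t:=\lim_nZ_{t\wedge\rho_n}$ for all $t\in[0,\infty]$. As in \cite{Ruf}, this is a nonnegative local martingale, and $Z_\infty=0$ on $\{A_\infty=\infty\}$. If $\tau$ is a stopping time with $A_\tau$ bounded, then $Z^\tau$ is an $L^2$--bounded martingale. The \emph{loss of mass} is
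\[
\delta:=\sup\big\{1-\E^\P[Z_\infty]\ \big|\ \P\text{ is a $b$--solution}\big\}.
\]
Thus $\delta=0$ if and only if $Z$ is a uniformly integrable martingale under every $b$--solution. Replacing $\mu$ by $\mu\1_{t<T}$ replaces $Z_\infty$ by $Z_T$, so the martingale property on $[0,T]$ is a special case.

\begin{remark}\label{R:cont}
Definition~\ref{D:sol} admits stopped solutions because we assume nothing about existence. They do not affect $\delta$ if solutions can be continued. Indeed, given $\P$ and $\varepsilon>0$, let $\eta$ be the first $\rho_n$ for which $Z_{\rho_n}\le\E^\P[Z_\infty\mid\mathcal F_{\rho_n}]+\varepsilon$. Such an $n$ exists because $Z_{\rho_n}$ and the conditional expectation both tend to $Z_\infty$. Moreover, $\E^\P[Z_\eta]\le\E^\P[Z_\infty]+\varepsilon$.

Suppose that each initial history admits a solution satisfying the standing assumptions of \cite{Ruf}, with the same localizing sets and with measurable dependence on the history. These solutions can be attached to $X^\eta$ as in \cite[Section~6.1]{SV}, and this cannot increase the expectation of the supermartingale $Z$. Hence $\delta$ is then the supremum over the solutions considered in \cite{Ruf}. If there is only one of them, $\delta$ is its loss of mass.
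\end{remark}

\subsection{Lyapunov functions and Fokker--Planck pairs}

For $I\subset\N$, put $U_t:=(\int_0^te^{-is}X_s\,\dd s)_{i\in I}$. We fix $I$ such that $a$, $b$, and $\mu$ are Borel functions of $(t,X_t,U_t)$. For Markovian coefficients we take $I=\emptyset$, and all functions below live on a finite-dimensional space.

The choice $I=\N$ is always possible. Indeed, by the Weierstrass theorem, the continuous map that sends a point of $\Lambda$ to the corresponding value of $(t,X_t,U_t)$ is then injective. It therefore has a Borel image and a Borel inverse \cite[Theorem~15.1]{Kechris}, and we set the coefficients to zero off the image.

The process $Y_t:=(t,X_t,A_t,U_t)$ starts at $y_0:=(0,x_0,0,0)$ and takes values in
\[
S:=[0,\infty)\times E\times[0,\infty)\times(\R^d)^I,
\]
whose points we denote by $y=(t,x,k,u)$. We regard the coefficients as functions on $S$. Let $\cT$ be the space of bounded smooth functions on $S$ that depend on finitely many coordinates and vanish on $\{k\ge n\}$ for some $n$. For $f\in\cT$, set
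\[
Gf:=\partial_tf+\hb\cdot\nabla_xf+\frac12\trace(a\nabla_x^2f)+c\,\partial_kf+\sum_{i\in I}e^{-it}\,x\cdot\nabla_{u_i}f .
\]

\begin{definition}[Lyapunov function]\label{D:Lyap}
Let $\cL$ be the smallest set of pairs of Borel functions $S\to[-\infty,\infty]$ with the following two properties.
\begin{itemize}
\item[(L1)] For each $f\in\cT$, the pair $(1+f,Gf)$ belongs to $\cL$.
\item[(L2)] Let $(V_n,g_n)\in\cL$ for $n\in\N$. Suppose that there are a constant $C$ and a continuous function $\chi:[0,\infty)\times E\to[0,\infty)$ such that $V_n\ge-C$ and $g_n\le\chi\kappa\1_{k\le C}$ for all $n$. Then $(\liminf_nV_n,\limsup_ng_n)\in\cL$.
\end{itemize}
A \emph{Lyapunov function} is a function $V\ge0$ such that $(V,g)\in\cL$ for some $g\le0$.
\end{definition}

All limits and inequalities in this definition are pointwise. The simplest Lyapunov functions are the functions $V\ge0$ with $V-1\in\cT$ and $GV\le0$.

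\begin{definition}[Fokker--Planck pair]\label{D:FP}
A \emph{Fokker--Planck pair} consists of two Borel measures $m$ and $\nu$ on $S$ with the following properties. We have $\nu(S)\le1$; for each $n$, the restrictions of $m$ and $\nu$ to $\{k\le n\}$ are carried by a compact set and $\int_{\{k\le n\}}\kappa\,\dd m<\infty$; and
\begin{equation}\label{E:FP}
\int f\,\dd\nu=f(y_0)+\int Gf\,\dd m
\end{equation}
for all $f\in\cT$.
\end{definition}

One should think of $m$ as the occupation measure of $Y$ before a stopping time, and of $\nu$ as the distribution of $Y$ at that time.

\section{Main result}\label{S:main}

We first construct solutions from measures that satisfy \eqref{E:FP}. For a countable set $J$, let $C_b^\infty(\R^J)$ denote the smooth functions of finitely many coordinates that are bounded together with each of their derivatives. A \emph{diffusion operator} is an operator $\cH=\sum_i\beta_i\partial_i+\frac12\sum_{i,j}\alpha_{ij}\partial_i\partial_j$ with Borel coefficients on $[0,\infty)\times\R^J$, where $\alpha$ is symmetric and nonnegative definite.

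We use the superposition principle in the following form. Let $(p_s)_{s\ge0}$ be probability measures on $\R^J$ such that each coefficient of $\cH$ is $p_s(\dd y)\,\dd s$--integrable on bounded time intervals and $p_s(F)=p_0(F)+\int_0^sp_v(\cH F)\,\dd v$ for all $s\ge0$ and $F\in C_b^\infty(\R^J)$. Then the martingale problem for $\cH$ has a solution on $C([0,\infty),\R^J)$ with marginals $(p_s)$. On a bounded time interval, this is \cite[Theorem~2.5]{Trevisan} for finite $J$ and \cite[Theorem~3.3]{Qiao} for infinite $J$. Concatenation at integer times gives the statement on $[0,\infty)$. The next lemma adds stopping; compare \cite{CS}.

\begin{lemma}[Superposition with stopping]\label{L:super}
Let $\cH$ be a diffusion operator, let $z\in\R^J$, and let $m,\nu$ be measures on $[0,\infty)\times\R^J$. Suppose that on each set $[0,n]\times\R^J$ both measures are finite and each coefficient of $\cH$ is $m$--integrable. Suppose also that
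\[
\int F\,\dd\nu=F(0,z)+\int(\partial_s+\cH)F\,\dd m
\]
for all $F\in C_b^\infty(\R\times\R^J)$ that vanish for large $s$. Then $C([0,\infty),\R\times\R^J)$, with canonical process $(R,\widetilde Y)$, carries a probability measure $\Q$ and a stopping time $\sigma\le\infty$ with the following properties. The process $\widetilde Y$ starts at $z$, solves the martingale problem for $\1_{s<\sigma}\cH$, and satisfies
\[
m(B)=\E^\Q\left[\int_0^\sigma\1_B(s,\widetilde Y_s)\,\dd s\right],\qquad \nu(B)=\Q\big(\sigma<\infty,\ (\sigma,\widetilde Y_\sigma)\in B\big)
\]
for all Borel sets $B$.
\end{lemma}

\begin{proof}
Test functions that depend only on $s$ show that $m=m_s(\dd y)\,\dd s$, where $m_s$ has mass $1-\nu([0,s)\times\R^J)$. Hence
\[
p_s:=\delta_s\otimes m_s+\nu|_{[0,s)\times\R^J}
\]
is a probability measure on $\R\times\R^J$, whose points we denote by $(r,y)$. Let $\psi\in C_c^\infty(\R)$ and $F\in C_b^\infty(\R\times\R^J)$. By Fubini's theorem and the hypothesis applied to $\psi F$,
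\begin{align*}
\int_0^\infty\psi'(s)p_s(F)\,\dd s&=\int\psi'F\,\dd m-\int\psi F\,\dd\nu\\
&=-\psi(0)F(0,z)-\int_0^\infty\psi(s)\,p_s\big(\1_{r\ge s}(\partial_r+\cH)F\big)\,\dd s .
\end{align*}
So $(p_s)$ is a distributional solution of the Fokker--Planck equation for $\1_{r\ge s}(\partial_r+\cH)$, started at $(0,z)$. Its finite-dimensional marginals solve equations with conditionally averaged coefficients and therefore have weakly continuous versions \cite[Remark~2.3]{Trevisan}. These versions are consistent. After changing $p_s$ for a null set of times, we may thus apply the superposition principle.

Under the resulting measure $\Q$ we have $R_s=\int_0^s\1_{R_v\ge v}\,\dd v$. The process $s-R_s$ is nondecreasing, and $R$ is constant once that process is positive. Hence $R_s=s\wedge\sigma$ with $\sigma:=\inf\{s\mid R_s<s\}$, and $\widetilde Y$ is constant after $\sigma$. For almost every $s$, the law of $(s\wedge\sigma,\widetilde Y_s)$ is $p_s$. Restricting it to $\{r=s\}$ and to $\{r<s\}$ gives the two formulas.
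\end{proof}

We regard $S$ as a subset of some $\R^J$. Let $\cT_0$ consist of those $f\in\cT$ that are restrictions of functions in $C_b^\infty(\R^J)$, and set
\[
\chi_0(x):=1+|x|+|\nabla\ell(x)|^2+|\nabla^2\ell(x)|.
\]
Each coefficient of $G$ is bounded in absolute value by $\chi_0\kappa$.

\begin{proposition}[Existence of solutions that lose mass]\label{P:lift}
Let $m,\nu$ be Borel measures on $S$ such that $\nu$ is finite, $\int_{\{k\le n\}}\chi_0\kappa\,\dd m<\infty$ for each $n$, and \eqref{E:FP} holds for all $f\in\cT_0$. Then there are a $\hb$--solution $\Q$ and a $b$--solution $\P$ with
\[
\Q(A_\infty<\infty)=\nu(S)\qquad\text{and}\qquad\E^\P[Z_\infty]\le\nu(S).
\]
\end{proposition}

\begin{proof}
We use $s=t+k$ as a clock; a related time change appears in \cite{Criens21}. Let $\cH:=G/(1+c)$ on $S$ and $\cH:=0$ off $S$. Let $m'$ and $\nu'$ be the images of $(1+c)m$ and $\nu$ under $y\mapsto(t+k,y)$. If $F$ is a test function as in Lemma~\ref{L:super}, then $f(y):=F(t+k,y)$ belongs to $\cT_0$ and $Gf=(1+c)(\partial_s+\cH)F$. The lemma therefore applies to $(m',\nu')$. It gives $\Q$, $\sigma$, and $\widetilde Y=(\widetilde T,\widetilde X,\widetilde A,\widetilde U)$ with $\Q(\sigma<\infty)=\nu(S)$.

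Almost surely, $\widetilde Y_s\in S$ for almost every $s<\sigma$. Consequently
\[
\widetilde T_s=\int_0^{s\wedge\sigma}\frac{\dd v}{1+c(\widetilde Y_v)},\qquad \widetilde A_s=s\wedge\sigma-\widetilde T_s,\qquad \dd\widetilde U^i=e^{-i\widetilde T}\widetilde X\,\dd\widetilde T,
\]
and
\begin{equation}\label{E:int}
\E^\Q\left[\int_0^\sigma\1_{\widetilde A_s\le n}\,\frac{\chi_0\kappa}{1+c}(\widetilde Y_s)\,\dd s\right]=\int_{\{k\le n\}}\chi_0\kappa\,\dd m<\infty .
\end{equation}
Since $\chi_0\kappa\ge1+c$ and $\widetilde A_s\le s\wedge\sigma$, the events $\{\sigma<\infty\}$ and $\{\widetilde A_\infty<\infty\}$ agree almost surely. Also, the integral of $\chi_0\kappa/(1+c)$ along $\widetilde Y$ over $[0,n\wedge\sigma]$ is finite for each $n$.

Before $\widetilde X$ leaves $E$, a multiple of this integral dominates both the drift and the quadratic variation of $\ell(\widetilde X)$. So $\ell(\widetilde X)$ would have a finite limit at a finite exit time. This is impossible because $\ell$ has compact sublevel sets. Hence $\widetilde X$ stays in $E$.

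Now undo the time change. Put $\gamma_t:=\inf\{s\mid\widetilde T_s+(s-\sigma)^+>t\}$, $\rho_n:=\widetilde T_{n\wedge\sigma}$, and $X_t:=\widetilde X_{\gamma_t}$. The time change $t\mapsto\gamma_t\wedge n\wedge\sigma$ is continuous, so it preserves local martingales \cite[Section~V.1]{RY}. Moreover, $\widetilde Y_{\gamma_t}=(t,X_t,A_t,U_t)$ for $t\le\rho_n$. In the time-changed filtration we thus obtain a $\hb$--solution with $A_\infty=\widetilde A_\infty$. This proves the first claim.

For the second claim, let $N$ be the integral of $\mu(\widetilde Y)$ against the $\Q$--local martingale part of $\widetilde X$. Since $\langle N\rangle_s=\widetilde A_s\le s$, the process $\exp(-N-\widetilde A/2)$ is a strictly positive $\Q$--martingale. On the canonical space it is the density process of a probability measure $\P$ that is locally equivalent to $\Q$. By Girsanov's theorem, $\widetilde X$ has drift $b/(1+c)$ under $\P$ before $\sigma$. The same time change therefore gives a $b$--solution, and $Z_{\rho_n}=\exp(N_n+\widetilde A_n/2)$ is the reciprocal of the density at time $n$. Fatou's lemma yields, for each $j\in\N$,
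\[
\E^\P\big[Z_\infty\1_{A_\infty\le j}\big]\le\liminf_{n\uparrow\infty}\E^\P\big[Z_{\rho_n}\1_{\widetilde A_n\le j}\big]=\lim_{n\uparrow\infty}\Q(\widetilde A_n\le j)\le\nu(S).
\]
It remains to let $j\uparrow\infty$ and to recall that $Z_\infty=0$ on $\{A_\infty=\infty\}$.
\end{proof}

The second ingredient replaces the Hahn--Banach theorem, which would produce only finitely additive measures in the present setting. Let $\Gamma:=\N^\N$, with the product topology, and $\Gamma_j:=\{\gamma\in\Gamma\mid\gamma_1=j\}$. Let $\mathcal B$ be the space of bounded continuous functions on $\Gamma$ that vanish on all but finitely many $\Gamma_j$.

\begin{lemma}[Separation by a countably additive measure]\label{L:minimax}
Let $\mathcal C\subset\mathcal B$ be convex and nonempty. Suppose that $\mathcal D\subset\mathcal B$ contains every element of $\mathcal B$ that dominates an element of $\mathcal C$, and every element of $\mathcal B$ that is the pointwise limit of a nonincreasing sequence in $\mathcal D$. If $0\notin\mathcal D$, then there is a Borel measure $\varpi$ on $\Gamma$, finite on each $\Gamma_j$, such that $\int h\,\dd\varpi\ge1$ for all $h\in\mathcal C$.
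\end{lemma}

\begin{proof}
Let $(i_n)_{n\in\N}$ be a sequence that takes each value in $\N$ infinitely often, and put $w_0:=0$. Suppose that $w_{n-1}\in\mathcal B\setminus\mathcal D$ has been constructed. As $l\uparrow\infty$, the functions
\[
w_{n-1}+\1_{\gamma_1\le n}\left(\frac1l+n\1_{\gamma_{i_n}>l}\right)\in\mathcal B
\]
decrease pointwise to $w_{n-1}$. Hence one of them, say for $l=l_n$, is not in $\mathcal D$. We call it $w_n$.

The function $w:=\sup_nw_n$ is lower semicontinuous, and $w\ge1/l_j$ on $\Gamma_j$. For $r>0$, each point of $\Gamma_j\cap\{w\le r\}$ satisfies $\gamma_{i_n}\le l_n$ for all $n>j\vee r$, so this set is compact. By Prokhorov's theorem, the convex set $\mathcal M$ of Borel measures $\varpi$ with $\int w\,\dd\varpi\le1$ is compact for the topology of weak convergence on each $\Gamma_j$.

Fix $h\in\mathcal C$, and choose $r$ such that $h\le r$ everywhere and $h=0$ on $\{\gamma_1>r\}$. Since $w_n\notin\mathcal D$, there is a point $\gamma^n$ with $h(\gamma^n)>w_n(\gamma^n)\ge0$. It follows that $\gamma^n_1\le r$ and that $\gamma^n_{i_p}\le l_p$ whenever $r<p\le n$. Each coordinate of $(\gamma^n)_{n\in\N}$ is therefore bounded, and a subsequence converges to some $\gamma$. By continuity, $h(\gamma)\ge w_p(\gamma)$ for every $p$, so $h(\gamma)\ge w(\gamma)$. The point mass of size $1/w(\gamma)$ at $\gamma$ belongs to $\mathcal M$ and gives $h$ an integral of at least one.

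The map $(\varpi,h)\mapsto\int h\,\dd\varpi$ is affine in each variable and continuous on the compact set $\mathcal M$. The minimax theorem \cite{Fan} now gives
\[
\max_{\varpi\in\mathcal M}\inf_{h\in\mathcal C}\int h\,\dd\varpi=\inf_{h\in\mathcal C}\max_{\varpi\in\mathcal M}\int h\,\dd\varpi\ge1.\qedhere
\]
\end{proof}

We can now characterize the martingale property.

\begin{theorem}[Deterministic characterization]\label{T:main}
For arbitrary Borel coefficients $a$, $b$, and $\mu$ as above,
\begin{equation}\label{E:main}
\delta=\sup_\Q\Q(A_\infty=\infty)=\sup_{(m,\nu)}\big(1-\nu(S)\big)=\min_VV(y_0),
\end{equation}
where $\Q$ ranges over the $\hb$--solutions, $(m,\nu)$ over the Fokker--Planck pairs, and $V$ over the Lyapunov functions. In particular, the following are equivalent.
\begin{itemize}
\item[(i)] $Z$ is a uniformly integrable martingale under every $b$--solution.
\item[(ii)] $A_\infty<\infty$ almost surely under every $\hb$--solution.
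\item[(iii)] Every Fokker--Planck pair satisfies $\nu(S)=1$.
\item[(iv)] Some Lyapunov function satisfies $V(y_0)=0$.
\end{itemize}
The process $Z$ is a martingale under every $b$--solution if and only if, for each $T>0$, these conditions hold with $\mu\1_{t<T}$ in place of $\mu$.
\end{theorem}

\begin{proof}
It suffices to prove \eqref{E:main}. Denote its second and third terms by $\delta'$ and $\delta''$.

\emph{Step 1: $\delta\vee\delta'\le\delta''$.} Take a solution that satisfies \eqref{E:norm}. For a $b$--solution, put $D:=Z$ and $q:=1-\E[Z_\infty]$. For a $\hb$--solution, put $D:=1$ and let $q$ be the probability of $\{A_\infty=\infty\}$. In both cases
\begin{equation}\label{E:q}
\E\big[D_{\tau_n}\1_{\tau_n<\infty}\big]=1-\E\big[D_\infty\1_{A_\infty\le n}\big]\ge q .
\end{equation}

Fix $\varepsilon>0$. Since $\tau_j<\theta$ on $\{\tau_j<\infty\}$, there are integers $r_1<r_2<\cdots$ with
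\[
\E\big[D_{\tau_j}\1_{\rho_{r_j}\le\tau_j<\infty}\big]\le\varepsilon2^{-j}.
\]
Define the stopping time $\eta$ to be $\rho_{r_j}$ for the first $j$ with $\rho_{r_j}\le\tau_j$, and $\eta:=\infty$ if there is no such $j$. Then $\eta\wedge\tau_n\le\rho_{r_n}$. On $\{\eta\le\tau_n<\infty\}$ we have $\rho_{r_j}\le\tau_j<\infty$ for some $j\le n$. Optional sampling and \eqref{E:q} therefore give
\begin{equation}\label{E:eta}
\E\big[D_{\tau_n}\1_{\tau_n<\eta}\big]\ge q-\varepsilon .
\end{equation}

Now set
\[
m(B):=\E\left[\int_0^{\eta\wedge\theta}D_t\1_B(Y_t)\,\dd t\right],\qquad\nu(B):=\E\big[D_\eta\1_B(Y_\eta)\1_{\eta<\infty}\big].
\]
Only times $t\le\eta\wedge\tau_n\le\rho_{r_n}$ contribute on $\{k\le n\}$. By \eqref{E:norm}, both measures are carried there by a compact set, and $\int_{\{k\le n\}}\kappa\,\dd m\le r_n$. Moreover,
\[
\nu(k\le n)=\E\big[D_\eta\1_{\eta\le\tau_n}\big]=1-\E\big[D_{\tau_n}\1_{\tau_n<\eta}\big].
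\]
Thus $\nu(S)\le1$, and $1-\nu(S)\ge q-\varepsilon$ by \eqref{E:eta}.

Let $f\in\cT$ vanish on $\{k\ge n\}$. By It\^o's formula, $Df(Y)-\int_0^\cdot D_t\,Gf(Y_t)\,\dd t$, stopped at $\eta\wedge\tau_n$, is a local martingale. It is dominated by a multiple of the integrable variable $\sup_{t\le\rho_{r_n}}D_t$. Taking expectations yields \eqref{E:FP}. So $(m,\nu)$ is a Fokker--Planck pair and $\delta''\ge q-\varepsilon$.

\emph{Step 2: $\delta''\le V(y_0)$ for each Lyapunov function $V$.} Fix a Fokker--Planck pair. Consider the pairs $(V,g)$ for which $V$ is bounded from below, $g^+$ is $m$--integrable, and
\[
1-\nu(S)+\int V\,\dd\nu+\int(-g)\,\dd m\le V(y_0).
\]
This set has property (L1) by \eqref{E:FP}. It has property (L2) by Fatou's lemma, because $\chi\kappa\1_{k\le C}$ is $m$--integrable. Hence it contains $\cL$. For $V\ge0$ and $g\le0$ we obtain $1-\nu(S)\le V(y_0)$.

\emph{Step 3: some Lyapunov function satisfies $V(y_0)\le\delta_*:=\delta\wedge\delta'$.} Every nonempty Borel subset of a Polish space is a continuous image of $\N^\N$ \cite[Theorem~13.7]{Kechris}. We apply this to the graph of $(a,b,\mu)$ over $S$ and over each set $\{j\le k<j+1\}$. This gives a continuous map $\pi:\Gamma\setminus\Gamma_1\to S$ such that $(a,b,\mu)\circ\pi$ is continuous, $\pi(\Gamma_2)=S$, and $\pi(\Gamma_{j+3})=\{j\le k<j+1\}$ for $j\ge0$. For $(V,g)\in\cL$, define
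\[
h_{V,g}:=\begin{cases}V(y_0)-\delta_*&\text{on }\Gamma_1,\\ -V\circ\pi&\text{on }\Gamma_2,\\ \big(g/(\chi_0\kappa)\big)\circ\pi&\text{on }\bigcup_{j\ge3}\Gamma_j.\end{cases}
\]
Then $\mathcal C:=\{h_{1+f,Gf}\mid f\in\cT_0\}$ is a convex subset of $\mathcal B$. Let $\mathcal D$ be the set of all $w\in\mathcal B$ that dominate $h_{V,g}$ for some $(V,g)\in\cL$.

Suppose that $w_n\in\mathcal D$ decrease to $w\in\mathcal B$, with $h_{V_n,g_n}\le w_n$. The bound $h_{V_n,g_n}\le w_1$ gives the hypothesis of (L2), with $\chi$ a multiple of $\chi_0$. The limiting pair $(V,g)$ satisfies $h_{V,g}\le w$, so $w\in\mathcal D$. Thus $\mathcal C$ and $\mathcal D$ are as in Lemma~\ref{L:minimax}.

Assume that $0\notin\mathcal D$, and let $\varpi$ be the measure given by that lemma. Put $\lambda:=\varpi(\Gamma_1)$. Let $\nu$ and $\chi_0\kappa\,m$ be the images under $\pi$ of the restrictions of $\varpi$ to $\Gamma_2$ and to $\bigcup_{j\ge3}\Gamma_j$, respectively. Then
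\[
\lambda(1-\delta_*)-\nu(S)+\left(\lambda f(y_0)-\int f\,\dd\nu+\int Gf\,\dd m\right)\ge1\qquad\text{for all }f\in\cT_0 .
\]
Since $\cT_0$ is a linear space, the expression in large parentheses vanishes. Hence $\lambda(1-\delta_*)-\nu(S)\ge1$, and in particular $\lambda>0$. Proposition~\ref{P:lift}, applied to $(m/\lambda,\nu/\lambda)$, now gives $\delta_*\ge1-\nu(S)/\lambda\ge\delta_*+1/\lambda$, a contradiction.

Therefore $0\in\mathcal D$. This means that some $(V,g)\in\cL$ satisfies $V(y_0)\le\delta_*$, $V\ge0$, and $g\le0$. The three steps together prove \eqref{E:main}.
\end{proof}

We next turn to coefficients for which smooth functions suffice. Consider the condition
\begin{equation}\label{E:cont}
I=\emptyset,\qquad a\text{ and }\hb\text{ are continuous on }[0,\infty)\times E,\qquad c\text{ is locally bounded}.
\end{equation}
It implies that $\kappa$ is locally bounded. Solutions started at $(s,x)$ are defined by shifting time, with $Z_s=1$ and $A_s=0$. We say that a path \emph{explodes by time $T$} if $\{X_t\mid t\le T\wedge\rho_n\text{ for some }n\}$ is not relatively compact in $E$. With $\hL$ as in the introduction, let $\cV_T$ be the set of smooth functions $V:[0,T]\times E\to[0,\infty)$ such that $(\partial_t+\hL)V\le0$ everywhere and $V\ge1$ outside a compact set.

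\begin{theorem}[Continuous coefficients]\label{T:smooth}
Assume \eqref{E:cont} and fix $(s,x)\in[0,T]\times E$. Suppose that explosion by time $T$ has probability zero under every $b$--solution $\P$ started at $(s,x)$. Then, with the supremum taken over these solutions,
\[
\sup_\P\big(1-\E^\P[Z_T]\big)=\inf_{V\in\cV_T}V(s,x).
\]
\end{theorem}

\begin{proof}
Let $\Q$ be a $\hb$--solution started at $(s,x)$, and let $B$ be the event of explosion by time $T$. Since $c$ is locally bounded, $\{A_T=\infty\}\subset B$. Conversely, if we stop at $\tau_j$, an equivalent change of measure turns $\Q$ into a $b$--solution. Hence $\Q(B\cap\{A_T\le j\})=0$ for each $j$. By Theorem~\ref{T:main}, the left-hand side therefore equals $\sup_\Q\Q(B)$. For $V\in\cV_T$, the process $V(t,X_t)$, stopped at $T\wedge\rho_n$, is a nonnegative $\Q$--supermartingale. The maximal inequality gives $\Q(B)\le V(s,x)$.

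Now let $0<q<\inf_{V\in\cV_T}V(s,x)$. We shall construct $\Q$ with $\Q(B)\ge q$. We start by compactifying $E$. Let $(\varphi_j)$ be a smooth, locally finite partition of unity on $E$ with compact supports. Put $\varphi:=\sum_j\varepsilon_j\varphi_j$ and $\Psi(z):=\varphi(z)(1,z)\in\R^{1+d}$. If the numbers $\varepsilon_j>0$ decrease fast enough, then $\Psi$, $\hL\Psi$, and $(\mathrm D\Psi)a(\mathrm D\Psi)\tr$ tend to zero as $z$ leaves the compact subsets of $E$, uniformly in $t\le T$.

The set $\Sigma:=\Psi(E)\cup\{0\}$ is then a copy of the one-point compactification of $E$. Let $\cH$ have drift $\hL\Psi$ and covariance $(\mathrm D\Psi)a(\mathrm D\Psi)\tr$ at the points $\Psi(z)$, and zero coefficients elsewhere. Its coefficients are continuous on $[0,T]\times\Sigma$, and $\hL(F\circ\Psi)=(\cH F)\circ\Psi$.

For $F\in C_b^\infty(\R\times\R^{1+d})$, regard
\[
\big(F(s,\Psi(x))-q,\ \ -F,\ \ 1-F(\cdot,0),\ \ (\partial_t+\cH)F\big)
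\]
as one continuous function on the disjoint union of a point, $[0,T]\times\Sigma$, $[0,T]$, and $[0,T]\times\Sigma$. It cannot be strictly negative everywhere, since $F(\cdot,\Psi(\cdot))$ would then be an element of $\cV_T$ with value less than $q$ at $(s,x)$. By the Hahn--Banach and Riesz theorems, there is a nonzero finite measure $(\lambda,\nu_1,\nu_2,m)$ on this compact space that gives all these functions a nonnegative integral. Put $\nu:=\nu_1+\nu_2\otimes\delta_0$. As $F$ ranges over a linear space, we obtain
\[
\int F\,\dd\nu=\lambda F(s,\Psi(x))+\int(\partial_t+\cH)F\,\dd m\qquad\text{and}\qquad\nu_2([0,T])\ge\lambda q .
\]
If $\lambda$ were zero, the choices $F=1$ and $F=t$ on $[0,T]$ would give $\nu=m=0$. So we may take $\lambda=1$. Testing with a function of $t$ that vanishes on $[s,T]$ and has negative derivative on $[0,s)$ shows that $m$ and $\nu$ do not charge $\{t<s\}$.

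Lemma~\ref{L:super}, started at time $s$, now gives a process $\widetilde Y$ and a stopping time $\sigma\le T$ with $\Q(\widetilde Y_\sigma=0)\ge q$. The process stays in the closed set $\Sigma$. Let $\rho_n$ be the minimum of $\sigma$ and the first time that the first coordinate of $\widetilde Y$ reaches $\varphi(x)/(n+1)$. The inverse of $\Psi$ is the restriction of the smooth map $(w_0,w)\mapsto w/w_0$. By It\^o's formula, $X:=\Psi^{-1}(\widetilde Y)$ is thus a $\hb$--solution. It explodes on $\{\widetilde Y_\sigma=0\}$.
\end{proof}

\begin{corollary}[Necessity of Khasminskii's test]\label{C:Khas}
Assume \eqref{E:cont}, and suppose that no $b$--solution, from any starting point, explodes in finite time with positive probability. Then the following are equivalent.
\begin{itemize}
\item[(i)] $Z$ is a martingale under every $b$--solution, from every starting point.
\item[(ii)] For each $T>0$, there is a smooth function $V:[0,T]\times E\to[0,\infty)$ with compact sublevel sets such that $(\partial_t+\hL)V\le0$.
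\end{itemize}
If $a$ and $\hb$ do not depend on time, both are equivalent to the following.
\begin{itemize}
\item[(iii)] There is a smooth function $V:E\to[0,\infty)$ with compact sublevel sets such that $\hL V\le V$.
\end{itemize}
\end{corollary}

\begin{proof}
If $V$ is as in (iii), then $e^{-t}V$ is as in (ii). If $V$ is as in (ii), then $\varepsilon V\in\cV_T$ for each $\varepsilon>0$, and Theorem~\ref{T:smooth} gives (i).

Assume (i). We repeatedly use that the inequality $(\partial_t+\hL)V\le0$ is preserved when several such functions are inserted into a smooth, concave, nondecreasing function. Let $K\subset E$ be compact and $\varepsilon>0$. By Theorem~\ref{T:smooth} and compactness, there are $V^1,\dots,V^N\in\cV_T$ whose minimum is less than $\varepsilon/2$ on $[0,T]\times K$. The function $-p^{-1}\log(N^{-1}\sum_ie^{-pV^i})$ lies between $\min_iV^i$ and $\min_iV^i+p^{-1}\log N$. Taking $p$ large, we see that
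\begin{equation}\label{E:small}
\text{some }V\in\cV_T\text{ satisfies }V<\varepsilon\text{ on }[0,T]\times K .
\end{equation}

Apply \eqref{E:small} inductively with $\varepsilon=1/5$ and multiply by five. We obtain compact sets $\emptyset=K_0\subset K_1\subset\cdots$ that exhaust $E$, each contained in the interior of the next, and smooth functions $V_n\ge0$ with $(\partial_t+\hL)V_n\le0$ such that, for all $t\le T$,
\begin{equation}\label{E:shell}
V_n<1\text{ on }K_n,\qquad V_n\ge5\text{ outside a compact subset of the interior of }K_{n+1}.
\end{equation}

A sum of these functions need not be smooth, so we patch them with a regularized minimum, a device familiar from potential theory. Let $\varrho$ be smooth and convex with $\varrho(r)=|r|$ for $|r|\ge1$, and put $M(v,w):=(v+w-\varrho(v-w))/2$. This function is concave and nondecreasing. It lies between $v\wedge w-1/2$ and $v\wedge w$, and it equals $v\wedge w$ if $|v-w|\ge1$. Define
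\begin{equation}\label{E:patch}
V:=1+M(2n+V_n,\ 2n+2+V_{n+1})\qquad\text{on }[0,T]\times(K_{n+1}\setminus K_n),\quad n\ge0 .
\end{equation}
By \eqref{E:shell}, the two formulas that meet at the boundary of $K_{n+1}$ both equal $2n+3+V_{n+1}$ near that boundary. Hence $V$ is smooth and $(\partial_t+\hL)V\le0$. Since $V\ge2n$ off $K_n$, we have proved (ii).

Now let $a$ and $\hb$ be independent of time. Take $V$ as in \eqref{E:small} with $T=3$ and $\varepsilon=1/24$, and put $v:=1/2+M(6V,7)$. Then $(\partial_t+\hL)v\le0$ and $1/2\le v\le8$. Moreover, $v<3/4$ on $[0,3]\times K$, and $v\ge6$ outside a compact set. The function
\[
W(x):=\left(\int_0^3\frac{e^{-t}}{v(t,x)}\,\dd t\right)^{-1}
\]
is therefore less than one on $K$ and at least five outside a compact set. Differentiation gives
\[
\hL W=W^2\int_0^3e^{-t}\left(\frac{\hL v}{v^2}-\frac{|a^{1/2}\nabla v|^2}{v^3}\right)\dd t+W^3\left|\int_0^3e^{-t}\,\frac{a^{1/2}\nabla v}{v^2}\,\dd t\right|^2 .
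\]
By the Cauchy--Schwarz inequality, the two gradient terms have a nonpositive sum. Using $\hL v\le-\partial_tv$, integration by parts, and $2e^{-3}<1/8$, we get
\[
\hL W\le W^2\int_0^3e^{-t}\,\partial_t\Big(\frac1v\Big)\dd t=W^2\left(\frac{e^{-3}}{v(3,\cdot)}-\frac1{v(0,\cdot)}+\frac1W\right)\le W .
\]

We can thus achieve \eqref{E:shell} with time-independent functions that satisfy $\hL V_n\le V_n$. Define $V$ by \eqref{E:patch} again, and denote the two arguments of $M$ there by $v_1$ and $v_2$. Then $\hL v_i\le v_i$, and the concavity of $M$ yields
\[
\hL V\le v_1\,\partial_1M+v_2\,\partial_2M\le M(v_1,v_2)-M(0,0)\le V .
\]
This proves (iii).
\end{proof}

\begin{remark}
We collect some comments on the scope of these results.
\begin{itemize}
\item Theorem~\ref{T:main} treats all solutions at once. A condition on the coefficients cannot distinguish between them, since Example~4.1 in \cite{Ruf} has one solution under which $Z$ is a martingale and another under which it is not. For a well-posed equation, Remark~\ref{R:cont} turns the theorem into a statement about the unique solution.
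\item The first equality in \eqref{E:main} removes the need to identify the measure $\Q$ that belongs to a given $\P$; compare Example~4.2 in \cite{Ruf}. Any $\hb$--solution with $\Q(A_\infty=\infty)>0$ forces a loss of mass under some $b$--solution.
\item With $\mu=0$, Corollary~\ref{C:Khas} says that Khasminskii's test for non-explosion is necessary for arbitrary continuous coefficients.
\item Condition (iii) of the corollary shows that the martingale property is stable. Put $\varepsilon:=1/(1+|\nabla V|+|\nabla^2V|)$. Consider any Borel, possibly path-dependent coefficients for which $a$ and $\hb$ differ from the original ones by at most $\varepsilon(X_t)$, and for which $c$ is bounded as long as time and path stay in compact sets. Under each of their $\hb$--solutions, $e^{-t}(1+V(X_t))$ is a local supermartingale. Hence there is no explosion, and Theorem~\ref{T:main} shows that the perturbed exponential is a martingale as well.
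\item The conditions assert that a function exists. Unlike those of \cite{MU} and \cite{BX} in their more special settings, they are not in closed form. We also give no bound on how often (L2) has to be iterated.
\end{itemize}
\end{remark}

\section{Examples}\label{S:ex}

The first example shows the purpose of the variable $k$. The other two show the purpose of the limits in (L2).

\begin{example}[Explosion without loss of mass]
Let $E=(-1,1)$, $x_0=0$, $a=\mu=1$, and $b=0$. Brownian motion with unit drift leaves $E$ by time $T>0$ with positive probability, so $\inf_{V\in\cV_T}V(0,0)>0$. Let $\psi$ be smooth, concave, and nondecreasing, with $\psi(0)=0$ and $\psi=1$ on $[1,\infty)$. Since $G(1-x+k)=0$, each function $V_n:=\psi((1-x+k)/n)$ is a Lyapunov function. As $V_n(y_0)\to0$, we have $\delta=0$. Thus non-explosion cannot be dropped from Theorem~\ref{T:smooth}.
\end{example}

\begin{example}[Discontinuous coefficients]
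Let $E=\R$, $x_0=0$, $a=1$, $b=0$, and $\mu(x)=x^2\1_O(x)$, where $O$ is open and dense with $\int_Ox^2\,\dd x<\infty$. The scale function for the drift $\hb=\mu$ has a derivative that is bounded and bounded away from zero. Hence no $\hb$--solution explodes, and $Z$ is a martingale.

Each $V\in\cV_T$ satisfies $\partial_tV+x^2\partial_xV+\frac12\partial_x^2V\le0$ for $x\in O$, and by continuity for all $x$. So $V(0,0)$ is at least the probability that the solution of $\dd X_t=X_t^2\,\dd t+\dd W_t$ explodes by time $T$. By Feller's test, this probability is positive for large $T$. Thus Theorem~\ref{T:smooth} and Corollary~\ref{C:Khas} fail for Borel coefficients, even when the equation is elliptic and well posed.
\end{example}

\begin{example}[No uniform bound over the solutions]
Let $E=\R^2$, $x_0=0$, and
\[
a=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad b=\begin{pmatrix}\1_{x_1>0}\\0\end{pmatrix},\qquad\mu=\begin{pmatrix}0\\\1_{0<x_1<t/2}\end{pmatrix}.
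\]
For each $w\ge0$, both drifts admit a solution with $X^1_t=(t-w)^+$, and then $A_\infty=w$. The corresponding variables $Z_\infty$ have mean one and tend to zero in law as $w\uparrow\infty$, so they are not uniformly integrable as a family. Moreover, every $V\ge0$ with $V-1\in\cT$ and $GV\le0$ satisfies $V(y_0)\ge1$, because for large $w$ the supermartingale $V(Y)$ reaches the value one.

A single use of (L2) nevertheless proves that $\delta=0$. Let $\phi$ be smooth and nonincreasing, with $\phi=1$ on $(-\infty,0]$ and $\phi=0$ on $[1,\infty)$. Put
\[
f_n:=-\phi(k-x_1)\,\phi(t-x_1-n)\,\phi(k-n-2)\in\cT .
\]
On these functions, $G$ acts as $\partial_t+\1_{x_1>0}\partial_{x_1}+c\,\partial_k$. Differentiating the first factor gives a nonpositive term, since $c\le\1_{x_1>0}$. The third factor contributes nothing: where $c=1$ and the first two factors are nonzero, we have $k<x_1+1<t-x_1+1<n+2$. The second factor contributes only where $x_1\le0$, and there the first factor vanishes unless $k<1$. Hence
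\[
Gf_n\le\|\phi'\|_\infty\1_{k\le1}\1_{t-x_1\ge n}.
\]
By (L2), the function $V:=1-\phi(k-x_1)$ is a Lyapunov function, and $V(y_0)=0$.
\end{example}

\begin{thebibliography}{99}\small

\bibitem{AS} D.~Angeli and E.~D. Sontag, Forward completeness, unboundedness observability, and their Lyapunov characterizations, \emph{Systems Control Lett.} 38 (1999).

\bibitem{BKN} D.~Bartl, M.~Kupper, and A.~Neufeld, Pathwise superhedging on prediction sets, \emph{Finance Stoch.} 24 (2020).

\bibitem{BX} E.~Bayraktar and H.~Xing, Necessary and sufficient conditions for the martingale property of stochastic exponentials driven by multi-dimensional diffusions, arXiv:2611.07083 (2026).

\bibitem{CFY} P.~Cheridito, D.~Filipovi\'c, and M.~Yor, Equivalent and absolutely continuous measure changes for jump-diffusion processes, \emph{Ann. Appl. Probab.} 15 (2005).

\bibitem{CS} M.~J. Cho and R.~H. Stockbridge, Linear programming formulation for optimal stopping problems, \emph{SIAM J. Control Optim.} 40 (2002).

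\bibitem{Criens18} D.~Criens, Deterministic criteria for the absence and existence of arbitrage in multi-dimensional diffusion markets, \emph{Int. J. Theor. Appl. Finance} 21 (2018).

\bibitem{Criens21} D.~Criens, On absolute continuity and singularity of multidimensional diffusions, \emph{Electron. J. Probab.} 26 (2021).

\bibitem{CG} D.~Criens and K.~Glau, Absolute continuity of semimartingales, \emph{Electron. J. Probab.} 23 (2018).

\bibitem{DP} A.~Dandapani and P.~Protter, Strict local martingales and the Khasminskii test for explosions, \emph{Stochastic Process. Appl.} 150 (2022).

\bibitem{EK} S.~N. Ethier and T.~G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{Fan} K.~Fan, Minimax theorems, \emph{Proc. Nat. Acad. Sci. U.S.A.} 39 (1953).

\bibitem{FK} D.~Fernholz and I.~Karatzas, On optimal arbitrage, \emph{Ann. Appl. Probab.} 20 (2010).

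\bibitem{FV} W.~H. Fleming and D.~Vermes, Convex duality approach to the optimal control of diffusions, \emph{SIAM J. Control Optim.} 27 (1989).

\bibitem{Kechris} A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{MV} L.~Mari and D.~Valtorta, On the equivalence of stochastic completeness and Liouville and Khas'minskii conditions in linear and nonlinear settings, \emph{Trans. Amer. Math. Soc.} 365 (2013).

\bibitem{MU} A.~Mijatovi\'c and M.~Urusov, On the martingale property of certain local martingales, \emph{Probab. Theory Related Fields} 152 (2012).

\bibitem{Qiao} H.~Qiao, Superposition principles for the Zakai equations and the Fokker--Planck equations on measure spaces, \emph{Bull. Sci. Math.} 174 (2022); numbering as in arXiv:2007.02079.

\bibitem{RY} D.~Revuz and M.~Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem{Ruf} J.~Ruf, The martingale property in the context of stochastic differential equations, \emph{Electron. Commun. Probab.} 20 (2015); arXiv:1306.0218.

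\bibitem{Spieksma} F.~M. Spieksma, Countable state Markov processes: non-explosiveness and moment function, \emph{Probab. Engrg. Inform. Sci.} 29 (2015).

\bibitem{SV} D.~W. Stroock and S.~R.~S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.

\bibitem{Trevisan} D.~Trevisan, Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients, \emph{Electron. J. Probab.} 21 (2016).

\bibitem{VS} V.~Vovk and G.~Shafer, Towards a probability-free theory of continuous martingales, preprint (2017).

\bibitem{Xue} B.~Xue, Sufficient and necessary smooth barrier-like conditions for continuous-time finite-horizon safety verification, arXiv:2611.04888 (2026).

\bibitem{Zhang} Y.~Zhang, On the nonexplosion and explosion for nonhomogeneous Markov pure jump processes, \emph{J. Theoret. Probab.} 31 (2018).

\end{thebibliography}

\end{document}
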